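\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bp}{\boldsymbol{\pi}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}

\title{Closed-form solvability of the multiserver retrial queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $M/M/c$ retrial queue, in which a customer who finds all $c$ servers busy joins an orbit and tries again after exponential times. The stationary distribution is hypergeometric for $c\le2$ and satisfies a three-term recurrence for $c\le4$. Whether such formulas exist for more servers is a long-standing question. We prove that for every $c\ge3$, and all rates outside an explicit countable union of curves, the generating functions cannot be built from algebraic and hypergeometric functions, exponentials and indefinite integrals, even when composition is allowed. For almost all rates the differential Galois group contains $SL_c$, the shortest recurrence has order $\lceil c/2\rceil$, and the probabilities are not given by nested sums and products. Some rates must be excluded, since we find a three-server queue with algebraic generating functions. We also obtain, for all $c$ and all stable rates, a convergent series for the stationary probabilities.
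\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A caller who gets a busy signal usually calls again. Such repeated attempts add to the load of call centers and cellular networks just when these are congested, and the queueing models that account for them are known as retrial queues (see \cite{AG,FT,PD}). The basic one is the $M/M/c$ retrial queue. Customers arrive in a Poisson stream of rate $\lambda$ at $c$ exponential servers of rate $\mu$, with no waiting room. A blocked customer joins an orbit, from which he retries at rate $\nu$, independently of the others, until he finds a free server.

The study of the stationary distribution goes back to Cohen \cite{Cohen} in 1957, who worked with contour integrals and Laguerre series. The solution is elementary for $c=1$ and involves the Gauss hypergeometric function for $c=2$ \cite{FT,Han}. For $c=3,4$, Phung-Duc et al.\ \cite{PMKT1} found a three-term recurrence, and hence a continued fraction. For general $c$ there are generalized and matrix continued fractions \cite{Pearce,PMKT2}, and tail asymptotics \cite{KKK,LZ}. No formula in classical functions has been found for $c\ge3$, and the survey \cite{PD} records analytical solutions in this range as a standing challenge. Avram, Matei and Zhao \cite{AMZ} call this ``the mystery of retrial queues with more than two servers''. They observe that the differential system for the generating functions has an irregular singular point when $c\ge3$, and they stress the difficulty of identifying its one solution that is analytic there. Irregularity alone does not exclude a classical formula, because the equations of Bessel and Kummer have irregular singular points too.

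The main contribution of this paper is a proof that both barriers, at two and at four servers, are real. For $c\ge3$, and outside an explicit null set of rates, the generating functions have no closed form. Here a closed form may use indefinite integrals, exponentials, algebraic functions, all functions ${}_pF_q$, all solutions of Fuchsian equations, and any finite composition of these. For almost all rates, solutions of arbitrary linear equations of order less than $c$ do not help either, and the shortest recurrence for the probabilities has order exactly $\lceil c/2\rceil$. The reason is the analytic solution just mentioned. For a classical equation, the Galois group at an irregular singular point is the whole Galois group, whereas for the queue this local group fixes the stationary solution.

Our tools are contour integrals, factorial series and differential Galois theory. Using a simple quotient of the Galois group to rule out a class of special functions is an idea of Singer \cite{Singer} for equations of low order, and of Fres\'an and Jossen \cite{FJ} for hypergeometric $E$-functions. Our negative results concern the dependence on the orbit size, or on its transform variable, with the rates held fixed. We do not classify the closed forms that occur on the excluded curves, but we show that there is at least one.

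In Section \ref{sec2} we give the stationary distribution as a convergent series (Theorem \ref{th1}) and consider special cases. In Section \ref{sec3} we derive a scalar differential equation and describe its singular points (Theorem \ref{th2}). In Section \ref{sec4} we obtain a general obstruction to closed forms (Theorem \ref{th3}) and apply it to the queue (Theorems \ref{th4} and \ref{th5}).

\section{Stationary distribution}\label{sec2}

We take $\mu=1$, assume the stability condition $\lambda<c$, and put
\[
\rho=\lambda/c,\qquad a=\rho/\nu,\qquad (x)_n=x(x+1)\cdots(x+n-1).
\]
Let $\pi_{i,j}$ be the stationary probability of $i$ busy servers and $j$ customers in orbit, and let $P_i(z)=\sum_j\pi_{i,j}z^j$. With $\pi_{-1,j}=0$, the balance equations are equivalent to
\begin{gather}
(\lambda+i+\nu j)\pi_{i,j}=\lambda\pi_{i-1,j}+\nu(j+1)\pi_{i-1,j+1}+(i+1)\pi_{i+1,j},\quad 0\le i<c,\label{bal}\\
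\lambda\pi_{c,j}=\nu(j+1)\sum_{i<c}\pi_{i,j+1}.\label{cut}
\end{gather}
Indeed, \eqref{cut} equates the flows between levels $j$ and $j+1$. The balance equation at $(c,j)$ follows by summing \eqref{bal} over $i$ and using \eqref{cut} at $j$ and $j-1$.

We eliminate $\pi_{c,j}$ and work with the column vectors $\bp_j=(\pi_{i,j})_{0\le i<c}$ and $\mathbf P=(P_i)_{0\le i<c}$. Let $\ee$ be the last unit vector, and define $c\times c$ matrices by
\[
(Jb)_i=(\lambda+i)b_i-\lambda b_{i-1}-(i+1)b_{i+1},\qquad
(Ub)_i=\rho b_{i-1}+\ee_i\sum_{l<c}b_l,
\]
where $b_{-1}=b_c=0$. Then \eqref{bal} and \eqref{cut} become
\begin{equation}\label{sys}
(j+J/\nu)\bp_j=\rho^{-1}(j+1)U\bp_{j+1},\qquad\text{or}\qquad (U-\rho z)\mathbf P'=aJ\mathbf P.
\end{equation}
The matrix $U$ is triangular with diagonal $(0,\dots,0,1)$. With $v_i=1+\rho+\dots+\rho^{c-1-i}$ we have
\begin{equation}\label{ev}
U\ee=\ee,\qquad v^\T U=v^\T,\qquad v^\T\ee=1,\qquad v^\T J\ee=\rho .
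\end{equation}

The eigenvalues $\theta_1<\dots<\theta_c$ of $J$ are the zeros of a Charlier polynomial. They are therefore positive, and there is an integer strictly between any two of them, so that $\theta_2>1$. If $d_i=c-i$ then $(J^\T d)_i=\lambda-i\le\rho d_i$, with strict inequality for $i\ge1$. Pairing this with the positive eigenvector of $J$ gives
\begin{equation}\label{th12}
0<\theta_1<\rho<\theta_2,\qquad c\ge2 .
\end{equation}

We solve the recurrence in \eqref{sys} by the method of factorial series \cite{Nor}. Set $B=(J-\rho)/\nu$, so that $v^\T B\ee=0$. If $\bp_j=\rho^j(a)_j\,u(j+a)/j!$, then \eqref{sys} reads $(x+B)u(x)=xUu(x+1)$. We try
\begin{equation}\label{ans}
u(x)=\ee+\int_0^1t^{x-1}\varphi(t)\,dt .
\end{equation}
If $t^x\varphi(t)$ vanishes like a power of $t$ at $t=0$, integration by parts gives
\[
(x+B)u(x)-xUu(x+1)=B\ee+(1-U)\varphi(1)+\int_0^1t^{x-1}\Big\{B\varphi-t\big[(1-tU)\varphi\big]'\Big\}\,dt .
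\]
So $\psi=(1-tU)\varphi$ should satisfy
\begin{equation}\label{psi}
t\psi'=B(1-tU)^{-1}\psi,\qquad \psi(1)=-B\ee .
\end{equation}

By \eqref{ev}, $(1-tU)^{-1}$ is $\ee v^\T/(1-t)$ plus a polynomial in $t$. Thus \eqref{psi} has a simple pole at $t=1$, with residue $-B\ee v^\T$. This residue is nilpotent and annihilates $B\ee$, so \eqref{psi} has a unique solution that is analytic at $t=1$. Since $v^\T\psi(1)=0$, the function $\varphi$ is also analytic there. The only other finite singular point is a simple pole at $t=0$, with residue $B$. Hence $\varphi$ is analytic off $(-\infty,0]$, and for every $\varepsilon>0$
\begin{equation}\label{phi0}
\varphi(t)=O\big(|t|^{\theta_1/\nu-a-\varepsilon}\big),\qquad t\to0 .
\end{equation}
The calculation above is therefore valid for all $x\ge a$, that is, for all $j\ge0$.

Write $\varphi=\sum\beta_n(1-t)^n$ and $\psi=\sum\psi_n(1-t)^n$. Then $\psi_n=(1-U)\beta_n+U\beta_{n-1}$, and in particular $v^\T\psi_n=v^\T\beta_{n-1}$. Together with \eqref{psi} this yields, starting from $\beta_{-1}=0$ and $\psi_0=-B\ee$,
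\begin{equation}\label{beta}
\begin{aligned}
&\beta_{n,i}=\psi_{n,i}+\rho(\beta_{n,i-1}-\beta_{n-1,i-1}),\qquad 0\le i\le c-2,\\
&v^\T(B+n+1)\beta_n=n\,v^\T\beta_{n-1},\\
&(n+1)\psi_{n+1}=n\psi_n-B\beta_n .
\end{aligned}
\end{equation}
The second line determines $\beta_{n,c-1}$, whose coefficient is $n+1$. Each step costs $O(c)$ arithmetic operations. By \eqref{phi0} and singularity analysis \cite{FO}, $\beta_n=O(n^{a-\theta_1/\nu-1+\varepsilon})$. Since $\int_0^1t^{x-1}(1-t)^n\,dt=n!/(x)_{n+1}=O(n^{-x})$, we may integrate \eqref{ans} term by term.

As $u(x)\to\ee$ for $x\to\infty$, we have found a nonzero solution of the balance equations that decays geometrically. Multiplied by the total jump rates, it is a summable invariant vector of the irreducible jump chain. It is thus proportional to the stationary distribution. The factor is fixed by noting that the mean number of idle servers is $c-\lambda$. This proves the following.

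\begin{theorem}\label{th1}
For all $c\ge1$, $0<\lambda<c$, $\nu>0$ and $j\ge0$,
\begin{equation}\label{series}
\bp_j=\kappa\,\rho^j\frac{(a)_j}{j!}\Big[\ee+\sum_{n=0}^\infty\frac{n!\,\beta_n}{(j+a)_{n+1}}\Big],
\end{equation}
with $\beta_n$ given by \eqref{beta}, and $\pi_{c,j}$ follows from \eqref{cut}. The $n$th term of the series is $O(n^{-1-j-\theta_1/\nu+\varepsilon})$. Equivalently $\mathbf P(z)=\kappa W(z)$ for $|z|<1/\rho$, where
\[
W(z)=\frac{\ee}{(1-\rho z)^a}+\int_0^1\frac{t^{a-1}\varphi(t)}{(1-\rho zt)^a}\,dt,\qquad
\kappa=\frac{c-\lambda}{d^\T W(1)} .
\]
\end{theorem}

For $c=1$ we have $B=0$ and $\varphi=0$, and \eqref{series} is the classical negative binomial solution. By Watson's lemma, \eqref{series} is also a complete asymptotic expansion for $j\to\infty$, as sought in \cite{AMZ}.

\begin{corollary}\label{cor1}
The blocking probability is $P_c(1)=(\kappa\nu/\lambda)\sum_{i<c}W_i'(1)$, and for $0\le i\le c$
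\[
\pi_{i,j}\sim\frac{\kappa\,(c-1)!}{i!\,\Gamma(a)}\,\nu^{i+1-c}\,j^{a+i-c}\rho^j,\qquad j\to\infty .
\]
\end{corollary}

The form of this estimate is known \cite{KKK,LZ}, and Theorem \ref{th1} expresses its constant through \eqref{beta}. The first claim is \eqref{cut} summed over $j$. For the second, each component of $u(x)$ is asymptotic to a multiple of a power of $x$, so $\pi_{i,j+1}/\pi_{i,j}\to\rho$. Induction on $i$ in \eqref{bal} then gives $(i+1)\pi_{i+1,j}\sim\nu j\pi_{i,j}$, and the case $i=c-1$ is read off from \eqref{series}.

For special rates the solution can be elementary.

\begin{corollary}\label{cor2}
Let $c=3$, $\lambda=15/28$ and $\nu=1/14$, and put $w=(1-5z/28)^{-1}$. Then $(P_0,P_1,P_2,P_3)$ is a constant multiple of
\[
\sqrt w\,\Big(1,\ \frac{14+w}{28},\ \frac{168+49w+3w^2}{1568},\ \frac{840w+105w^2+5w^3}{43904}\Big).
\]
\end{corollary}

This is checked by substitution in \eqref{gf} below, using $\nu z\,(w^\alpha)'=\alpha(w^{\alpha+1}-w^\alpha)/14$ and $\nu(w^\alpha)'=5\alpha w^{\alpha+1}/392$, and the same uniqueness argument as before. Here $\theta_1=1/28=\rho-2\nu$.

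\section{Scalar equation}\label{sec3}

From now on $c\ge3$. Let $\partial=d/dz$ and $\vartheta=z\partial$, and set
\[
r=\lceil c/2\rceil,\qquad p=c+1-2r ,
\]
so that $p=0$ for odd $c$ and $p=1$ for even $c$. In terms of generating functions, \eqref{bal} and \eqref{cut} are
\begin{equation}\label{gf}
(i+1)P_{i+1}=(\lambda+i+\nu\vartheta)P_i-(\lambda+\nu\partial)P_{i-1},\qquad \lambda P_c=\nu\partial\sum_{i<c}P_i .
\end{equation}
The first of these is a recurrence in $i$ with linear coefficients, which we solve by contour integrals. Define
\begin{equation}\label{F}
F_{n,k}(\theta)=\frac1{2\pi\ii}\oint\frac{e^{\lambda x}}{x^{n+1}(1-x)^\theta}\,\frac{[-g(x)]^k}{k!}\,dx,\qquad
g(x)=\int_0^x\frac{y\,dy}{(1-y)^{1+\nu}},
\end{equation}
where the contour is a small circle about $0$, and put $F_{n,-1}=0$. For $k=0$ this is the integral used by Knessl and van Leeuwaarden \cite{KvL} to solve the recurrence of the $M/M/\infty$ queue. The factor $g^k$ accounts for the retrials.

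The function $f_k(x,\theta)=e^{\lambda x}(1-x)^{-\theta}(-g)^k/k!$ satisfies
\[
(1-x)\,\partial_xf_k(x,\theta)=[\lambda(1-x)+\theta]f_k(x,\theta)-xf_{k-1}(x,\theta+\nu).
\]
Taking the coefficient of $x^i$ gives
\[
(i+1)F_{i+1,k}(\theta)=(\lambda+i+\theta)F_{i,k}(\theta)-\lambda F_{i-1,k}(\theta)-F_{i-1,k-1}(\theta+\nu).
\]
Since $\partial\vartheta=(\vartheta+1)\partial$, induction on $i$ shows that any solution of \eqref{gf} has
\begin{equation}\label{Pi}
P_i=\sum_kF_{i,k}(\nu\vartheta)\,(\nu\partial)^kP_0 .
\end{equation}
We insert this in the last equation of \eqref{gf} and use $\sum_{i<c}F_{i,k}(\theta)=F_{c-1,k}(\theta+1)$. The result is $LP_0=0$, where
\begin{equation}\label{L}
L=\sum_{k=0}^rA_k(\nu\vartheta)\,(\nu\partial)^k,\qquad A_k(\theta)=\lambda F_{c,k}(\theta)-F_{c-1,k-1}(\theta+\nu+1).
\end{equation}
Equivalently,
\begin{equation}\label{rec}
\sum_{k=0}^rA_k(\nu j)\,\nu^k(j+1)_k\,\pi_{0,j+k}=0,\qquad j\ge0 .
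\end{equation}

Now $g(x)=x^2/2+(1+\nu)x^3/3+\cdots$. Hence $F_{n,k}$ vanishes for $2k>n$, and otherwise has degree $n-2k$. We have $A_0(\theta)=\lambda\det(\theta+J)/c!$, and
\begin{equation}\label{lead}
A_k(\theta)=-\frac{(-1/2)^{k-1}}{(k-1)!\,(c+1-2k)!}\,\theta^{c+1-2k}+\cdots,\qquad 1\le k\le r .
\end{equation}
For odd $c$, $A_r$ is a nonzero constant. For even $c$, \eqref{F} shows that $A_r$ is a multiple of $\theta+\gamma$, where
\[
\gamma=\lambda+\rho+\tfrac13(c+1)(1+\nu).
\]
The operator $L$ has order $c$, with leading coefficient $\nu^cz^{c-1}(\rho z-1)/(c-1)!$. By \eqref{Pi}, the map $\mathbf P\mapsto P_0$ identifies the solutions of the system in \eqref{sys} with those of $L$.

We next examine the three singular points. By \eqref{ev}, the system has a simple pole at $z=1/\rho$, with residue $-\ee v^\T J/\nu$. This matrix has rank one and trace $-a<0$, so $c-1$ independent solutions are analytic there. At infinity the system is $z\mathbf P'=-[J/\nu+O(1/z)]\mathbf P$.

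At $z=0$ we use the Newton polygon \cite[Ch.~3]{vdPS}. We can write $L=\sum_kz^{-k}q_k(\vartheta)$, with $\deg q_0=c$ and $\deg q_k=c+1-k$ for $k\ge1$. So the polygon has a horizontal side of length $r+p$ and a side of slope one and length $r-1$. The first side carries the indicial polynomial
\[
q_r(s)=\nu^rs(s-1)\cdots(s-r+1)A_r(\nu(s-r)),
\]
whose roots are $0,\dots,r-1$ and, for even $c$, $r-\gamma/\nu$. As $A_r(\nu j)\ne0$ for $j\ge0$, the recurrence \eqref{rec} yields $r$ independent formal power series solutions. The second side gives the exponential factors $\exp(-h^2/(\nu z))$. By \eqref{lead}, $h\ne0$ must satisfy
\[
\sum_{m=0}^{r-1}\frac{(-1/2)^m\,h^{c-1-2m}}{m!\,(c-1-2m)!}=0 .
\]
The left side is the Hermite polynomial $He_{c-1}(h)/(c-1)!$, which has $r-1$ distinct positive zeros. We collect these facts.

\begin{theorem}\label{th2}
The function $P_0$ is annihilated by the operator \eqref{L}, which has order $c$ and is singular only at $0$, $1/\rho$ and $\infty$.
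\begin{enumerate}
\item[(a)] The point $1/\rho$ is regular singular. Its monodromy $\sigma_1$ has $\rank(\sigma_1-1)\le1$ and $\det\sigma_1=e^{-2\pi\ii a}$.
\item[(b)] The point $\infty$ is regular singular. The monodromy along a large counterclockwise circle has the eigenvalues $e^{-2\pi\ii\theta_k/\nu}$.
\item[(c)] Over $\C((z))$ the equation splits into a regular part of rank $r+p$ and $r-1$ parts of rank one. The latter have the distinct exponential factors $\exp(-h^2/(\nu z))$, where $h$ runs over the positive zeros of $He_{c-1}$. The monodromy $\sigma_0$ of the regular part has $\rank(\sigma_0-1)\le p$, and $\det\sigma_0=e^{-2\pi\ii\gamma/\nu}$ for even $c$.
\end{enumerate}
\end{theorem}

\section{Closed forms}\label{sec4}

We call a system $dY/dx=M(x)Y$ with rational coefficients \emph{classical} if either all its singular points are regular, or it has at most two singular points on the Riemann sphere, only one of them irregular. This covers the equations of Gauss, Heun, Bessel, Kummer, Weber and Airy, and those of all ${}_pF_q$ and Meijer $G$-functions.

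A \emph{tower} of length $n$ is a chain $K_0\subset\dots\subset K_n$ of differential fields with constants $\C$. Here $K_0$ is the algebraic closure of $\C(z)$, and $K_l$ is the algebraic closure of $K_{l-1}(Z_l)$, where $Z_l$ is an invertible matrix with $Z_l'=R_lZ_l$ and either
\begin{enumerate}
\item[(i)] $R_l$ is a triangular matrix over $K_{l-1}$, or
\item[(ii)] $R_l=f'M(f)$, with $M$ classical and $f\in K_{l-1}$ nonconstant.
\end{enumerate}
A function \emph{has a closed form} if one of its branches lies in a tower. Steps (i) adjoin exponentials and indefinite integrals. Steps (ii) adjoin classical functions of anything built earlier. Infinite series, and definite integrals with $z$ as a parameter, are not among the operations, so Theorem \ref{th1} is not a closed form in this sense.

We use the standard facts of differential Galois theory in \cite{vdPS}. All fields are taken inside one algebraically closed differential field with constants $\C$. The \emph{local group} at a point is the Galois group over the field of convergent Laurent series there. It is a subgroup of the global group, and it contains the exponential torus, which is nontrivial exactly when the point is irregular. At a regular singular point the monodromy generates a dense subgroup of it.

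We first derive a general obstruction. Let $L_1$ be an operator of order $s\ge2$ over $\C(z)$, with Galois group $G$, and let $G'$ be the derived group of the identity component $G^0$. Assume that
\begin{equation}\label{hyp}
\text{$G'$ is $SL_s$ or $Sp_s$, \ $0$ is irregular for $L_1$, \ and some solution $y\ne0$ is meromorphic at $0$.}
\end{equation}
Let $\cA$ be the differential module over $\C(z)$ that corresponds to the adjoint action of $G$ on $\g=\operatorname{Lie}G'$, and let $E$ be its Picard--Vessiot field over $K_0$. Then $\Gal(E/K_0)$ is the simple group $S=G'/\text{center}$, which acts irreducibly on $\g$.

A closed subgroup $H\subset G$ that fixes a nonzero solution acts on $\g$ through a group of dimension less than $\dim S$. Otherwise $G'\subset H^0\cdot\C^*$, and taking commutators gives $G'\subset H$, which is absurd. This applies to the local group at $0$, which fixes $y$. The exponential torus at $0$ is nontrivial and fixes $y$, so it is not scalar, and by Schur's lemma it acts nontrivially on $\g$. Thus
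\begin{equation}\label{loc}
\text{$\cA$ is irregular at $0$, and its local group there has dimension less than $\dim S$.}
\end{equation}

Suppose now that a nonzero solution of $L_1$ lies in a tower. The same remark shows that $\Gal(K_nE/K_n)\ne S$. Among all towers with this last property choose one of least length $n\ge1$, and write $K=K_{n-1}$ and $Z=Z_n$. Then $\Gal(KE/K)=S$. The group of $\cA$ over $K(Z)$ is normal in $S$, because $K(Z)/K$ is a Picard--Vessiot extension. It is proper, because passing to the algebraic closure only replaces it by its identity component. Hence it is trivial, so
\begin{equation}\label{quot}
E\subset K(Z),\quad\text{and $S$ is a quotient of $\Gal(K(Z)/K)$.}
\end{equation}
The last step is therefore of type (ii), with some $f\in K$ and some classical $M$. By \eqref{quot}, the simple module $\cA_K=\cA\otimes K$ is a subquotient of a tensor construction on the system $Z'=f'M(f)Z$. We distinguish three cases.

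\smallskip
\emph{Case 1: $n\ge2$ and $f\in K_{n-2}$.} In the Galois group of $K_{n-2}(Z_{n-1},Z)E$ over $K_{n-2}$, let $H_1$ and $H_2$ be the normal subgroups that fix $Z_{n-1}$ and $Z$. Each of these two matrices, adjoined alone to $K_{n-2}$, gives a tower of length $n-1$. By minimality both $H_1$ and $H_2$ map onto $S$. Then $[H_1,H_2]\subset H_1\cap H_2$ maps onto $[S,S]=S$. So $\cA$ has group $S$ over $K_n$, a contradiction.

\smallskip
\emph{Case 2: $n\ge2$ and $f\notin K_{n-2}$.} The group $\Gal(K_{n-2}(Z_{n-1})/K_{n-2})$ is connected, so it is generated by its connected closed subgroups of dimension one. One of these, say $\Gamma_1$, moves a coefficient of the minimal polynomial of $f$ over $K_{n-2}(Z_{n-1})$. A generator of $\operatorname{Lie}\Gamma_1$ is a derivation $\delta$ that vanishes on $K_{n-2}$ and commutes with $\partial$, and it extends uniquely to $K$. Its kernel $C_\delta$ in $K$ is the algebraic closure of the fixed field of $\Gamma_1$. Thus $K$ has transcendence degree one over $C_\delta$, and $\delta f\ne0$. It follows that $K$ is the algebraic closure of $C_\delta(f)$, and that $\delta=(\delta f)\,d/df$.

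There is a simple module $\cW$ over the algebraic closure of $\C(f)$, with derivation $d/df$, such that $\cA_K$ is a composition factor of the $\partial$-module $\cW_K=\cW\otimes K$. The derivations $\partial$ and $\delta$ act on $\cW_K$ and on $\cA_K$, and the two actions commute. As a $\delta$-module, $\cW_K$ arises from $\cW$ by enlarging the constants from $\C$ to $C_\delta$. It is therefore simple, since a proper submodule would specialize to a proper submodule of $\cW$.

Let $\cU$ be the largest $\partial$-submodule of $\cW_K$ with no composition factor $\cA_K$. The map $\cU\to\cW_K/\cU$ induced by $\delta$ is $K$-linear and commutes with $\partial$, so it vanishes by the maximality of $\cU$. Thus $\cU$ is a proper $\delta$-submodule, and $\cU=0$. Every simple $\partial$-submodule of $\cW_K$ is then isomorphic to $\cA_K$. So $\operatorname{Hom}_\partial(\cA_K,\cW_K)$ is a nonzero complex vector space of finite dimension, on which $\delta$ acts linearly. Let $\Phi$ be an eigenvector and let $0\ne m\in\cA$. Since $\delta m=0$, the element $\Phi(m)\neq0$ spans a $\delta$-stable line. Hence $\cW$ has rank one. This is impossible, because $\cA$ has rank at least three.

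\smallskip
\emph{Case 3: $n=1$.} Now $f$ is algebraic over $\C(z)$. Choose a compact Riemann surface $X$ on which $z$ and $f$ are meromorphic, and over whose function field $\cA$ is a subquotient of a tensor construction on the pullback of $M$ by $f$. Let $\xi\in X$ be a zero of $z$. Regularity is preserved by tensor constructions and subquotients, and it is unaffected by ramification. By \eqref{loc}, $M$ is irregular at $f(\xi)$. So $M$ has at most one other singular point, which is regular.

The local group of $M$ at $f(\xi)$ is then its global group. Indeed, an element of the Picard--Vessiot field that is fixed by the local group is meromorphic at $f(\xi)$, hence single-valued, hence meromorphic at the regular singular point, hence rational. It follows that the local group of the pullback at $\xi$ has finite index in its global group over $\C(X)$. The same is then true for $\cA$, whose group over $\C(X)$ contains $S$. This contradicts \eqref{loc}.

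\smallskip
If $G'=SL_s$ we may also allow steps in which $R_l$ is any matrix over $K_{l-1}$ of size less than $s$. Such a step cannot be the last one in \eqref{quot}, since $(s-1)^2<\dim S$, and the rest of the argument is unchanged. We have proved the following.

\begin{theorem}\label{th3}
Under \eqref{hyp}, no nonzero solution of $L_1$ has a closed form. If $G'=SL_s$, this remains true when towers may also adjoin the solutions of arbitrary linear differential equations of order less than $s$.
\end{theorem}

We return to the queue. Call the rates $(\lambda,\nu)$ \emph{resonant} if, for some $k\ne l$, one of the following holds:
\begin{equation}\label{res}
\frac{\theta_k}\nu\in\Z;\qquad\frac{\theta_k-\rho}\nu\in\Z;\qquad
\text{$c$ is even and }\frac{\theta_k+\theta_l-\rho-\gamma}\nu\in\Z;\qquad\frac\rho\nu\in\tfrac12+\Z .
\end{equation}
Let $Q$ be one of $P_0,\dots,P_c$, or their sum, and put $\cD=\C(z)[\partial]$. By \eqref{Pi}, $Q\in\cD P_0$. Choose $y\in\cD Q$ such that $\cD y$ is a simple module. Then $y$ is meromorphic in $|z|<1/\rho$, and it has a closed form if $Q$ does. Let $L_1$ be its minimal operator, with order $s$, solution space $V$ and Galois group $G$. The module $\cD y$ is a composition factor of $\cD/\cD L$, so $L_1$ inherits the rank bounds of Theorem \ref{th2}. If $\sigma_0$ or $\sigma_1$ is nontrivial for $L_1$, it is trivial on the other factors, and so it has the determinant given in Theorem \ref{th2}.

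Suppose first that $0$ is regular for $L_1$. Then $L_1$ is Fuchsian, and $\sigma_0$ and $\sigma_1$ together act irreducibly on $V$. Their common fixed space has codimension at most $1+p$. Hence either $s=1$, or $s=2$, $c$ is even and both $\sigma_0$ and $\sigma_1$ are nontrivial. If $s=1$ then $\sigma_0=1$, because $y$ is meromorphic at $0$. We now compare $\det\sigma_0\det\sigma_1$ with the determinant of the monodromy along a large circle. For $s=1$ this gives the first or second condition in \eqref{res}, and for $s=2$ it gives the third.

For nonresonant rates, then, $0$ is irregular for $L_1$, and $s\ge2$. Also $\sigma_1\ne1$ on $V$, for otherwise $y$ would be rational. So $\sigma_1$ is a pseudo-reflection, meaning that $\rank(\sigma_1-1)=1$. By the last condition in \eqref{res}, $\det\sigma_1\ne-1$.

We claim that $G^0$ acts irreducibly on $V$. By Clifford's theorem, $V$ is a sum of $t$ isotypic components for $G^0$, which $G$ permutes transitively. By Theorem \ref{th2}(c), the exponential torus has a weight of multiplicity one on $V$, so the components are irreducible. If $\sigma_1$ moves a component, then $\sigma_1-1$ is injective on it, and all components are lines. A monomial pseudo-reflection that moves a line interchanges two lines, fixes the others, and has determinant $-1$. So $\sigma_1$ preserves every component.

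The permutation action of $G$ thus corresponds to a Galois extension of $\C(z)$ that is unramified outside $0$ and $\infty$. This extension is $\C(z^{1/t})$, and $V$ is induced from the corresponding subgroup of index $t$. Hence $\cD y$ is isomorphic to its twist by $z^{1/t}$. But this twist preserves a rank-one part in Theorem \ref{th2}(c) only if $t=1$. The claim follows.

Now $\g=\operatorname{Lie}G'$ is semisimple, acts irreducibly, and is normalized by $\sigma_1$. We apply a theorem of Kazhdan--Margulis, Gabber and Beukers--Heckman \cite[Thm.~1.4]{Katz}. It states that an irreducible semisimple Lie subalgebra of $\operatorname{End}V$ normalized by a pseudo-reflection is $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$, and that the last case requires determinant $-1$. So \eqref{hyp} holds, and Theorem \ref{th3} gives our main result.

\begin{theorem}\label{th4}
Let $c\ge3$, $0<\lambda<c$ and $\nu>0$, and suppose that none of the conditions \eqref{res} holds. Then none of the generating functions $P_0,\dots,P_c$ has a closed form, and neither has the generating function $\sum_iP_i$ of the orbit size.
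\end{theorem}

The resonant rates lie on countably many curves. For the first, second and fourth conditions this follows from \eqref{th12}, since the $\theta_k$ depend only on $\lambda$. The third condition reads
\[
\Delta_{kl}(\lambda)/\nu\in\tfrac13(c+1)+\Z,\qquad \Delta_{kl}=\theta_k+\theta_l-\lambda-2\rho-\tfrac13(c+1).
\]
The function $\Delta_{kl}$ is algebraic, and analytic for $\lambda>0$. The matrix $J$ is similar to a symmetric one with diagonal entries $\lambda+i$ and off-diagonal entries of order $\sqrt\lambda$. So $\Delta_{kl}\sim(1-2/c)\lambda$ as $\lambda\to\infty$, and $\Delta_{kl}$ has finitely many zeros. Thus for each $\lambda$ the resonant values of $\nu$ form a sequence tending to $0$. The only possible exceptions are finitely many $\lambda$ when $c\equiv2\pmod6$.

For comparison, when $c=2$ the function $\Delta_{12}$ vanishes identically, so all rates are resonant. This is the hypergeometric solution of \cite{Han}. The rates in Corollary \ref{cor2} satisfy the second condition in \eqref{res}, which therefore cannot be dropped.

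We next specialize to rates that satisfy an algebraic condition, where more can be said. A sequence is \emph{Liouvillian} \cite{HS} if it is built from rational functions and hypergeometric terms by ring operations, shifts, indefinite summation and interlacing.

\begin{theorem}\label{th5}
Let $c\ge3$, and suppose that the polynomial
\begin{equation}\label{char}
\det(\theta+J)=\sum_{l=0}^c\binom cl\lambda^{c-l}(\theta)_l
\end{equation}
is irreducible over $\Q(\lambda,\nu)$. Let $Q=\sum_jQ_jz^j$ be one of $P_0,\dots,P_c$, or their sum.
\begin{enumerate}
\item[(a)] The Galois group of $L$ contains $SL_c$. The function $Q$ has no closed form, even if solutions of arbitrary linear differential equations of order less than $c$ may be adjoined.
\item[(b)] The least order of a homogeneous linear recurrence for $Q_j$, with coefficients rational in $j$ and valid for large $j$, is $\lceil c/2\rceil$.
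\item[(c)] The sequence $Q_j$ is not Liouvillian.
\end{enumerate}
\end{theorem}

To establish (a), note that irreducibility implies $\theta_k/\nu\notin\Q$ and $(\theta_k-\theta_l)/\nu\notin\Q$ for $k\ne l$. Take $y$ and $L_1$ as before. If $\sigma_1$ were trivial for $L_1$, then $y$ would be rational and some $\theta_k/\nu$ would be an integer. So $\cD y$ has nontrivial monodromy at $1/\rho$, and by Theorem \ref{th2}(a) it is the only composition factor of $\cD/\cD L$ that does.

Trivial monodromy at this point means having a basis of formal Laurent series solutions, which is an algebraic property. Hence $\cD y$ is preserved, up to isomorphism, by every automorphism of $\C$ that fixes $\lambda$ and $\nu$. These automorphisms permute the $\theta_k$ transitively, and the $\theta_k/\nu$ are distinct modulo $\Z$. So all $c$ exponents at infinity occur in $\cD y$. Therefore $L$ is irreducible, and $\cD Q=\cD P_0\cong\cD/\cD L$.

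The proof that $G^0$ is irreducible used $\det\sigma_1\ne-1$ only to exclude that $\sigma_1$ interchanges two lines among $c$ lines permuted by $G$. In that case the monodromy at infinity would fix each line, since no two of its eigenvalues have a root of unity as their ratio. The cover defined by the permutation action would be ramified only over $0$ and $1/\rho$. Its group would then be generated by a transposition, which is not transitive on $c\ge3$ lines. So $G^0$ is irreducible, and $\g$ is $\mathfrak{sl}_c$, $\mathfrak{sp}_c$ or $\mathfrak{so}_c$.

In the last two cases $G$ preserves a bilinear form up to a character. The multiset of the numbers $h^2$ in Theorem \ref{th2}(c), together with $r+p$ zeros, would then be symmetric about some point. But its least element has multiplicity $r+p\ge2$, while its greatest is simple. Hence $G'=SL_c$. The minimal operator of $Q$ satisfies \eqref{hyp}, and (a) follows from Theorem \ref{th3}.

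For (b), let $\cM$ be the $\C(j)$-span of the shifts of $\pi_{0,j}$, where sequences that agree for large $j$ are identified. It contains $Q_j$ by \eqref{Pi}, and $\dim\cM\le r$ by \eqref{rec}. Up to a rational factor, any nonzero element of $\cM$ is the coefficient sequence of a nonzero Laurent series $R\in\cD P_0$.

Suppose that this sequence satisfies a recurrence of order $n$. After multiplying by a polynomial in $j$ we may assume that the recurrence has polynomial coefficients and holds for all integers $j$. Then $R$ is annihilated by an operator $\sum_{l\le m}b_l(1/z)\vartheta^l$, where the $b_l$ are polynomials of degree at most $n$ and $b_m\ne0$. The module $\cD R=\cD P_0$ is singular at $1/\rho$, so $b_m(\rho)=0$ and $\deg b_m\ge1$. The height of the Newton polygon at $0$ is therefore $\max_l\deg b_l-\deg b_m\le n-1$. Heights add under products of operators, and the height for $\cD P_0$ is $r-1$. Hence $n\ge r$. This proves (b), and it also shows that $\cM$ is a simple difference module of dimension $r$.

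For (c) we use the theorem of Hendriks and Singer \cite{HS}: a linear recurrence over $\C(j)$ with a nonzero Liouvillian solution has a nonzero solution that is an interlacing of hypergeometric terms. Such a solution is a sum of sequences that each satisfy a two-term recurrence $x_{j+t}=\omega(j)x_j$ with $\omega$ rational. If $Q_j$ were Liouvillian, the simple module $\cM$ would thus be a subquotient of the module of one two-term recurrence, and its Newton polygon at $j=\infty$ would have a single slope. But the coefficients in \eqref{rec} have degrees $c,c,c-1,\dots,c+1-r$. As $r\ge2$, there are two slopes. This completes the proof of Theorem \ref{th5}.

\begin{corollary}\label{cor3}
The conclusions of Theorem \ref{th5} hold in each of the following cases:
\begin{enumerate}
\item[(a)] $\lambda$ and $\nu$ are algebraically independent over $\Q$, which is true for almost all rates;
\item[(b)] $\nu$ is rational, and $\lambda$ is a rational number outside a thin set that depends only on $c$;
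\item[(c)] $c$ is an odd prime, $\nu$ is rational, and $\lambda$ is rational with numerator and denominator prime to $c$.
\end{enumerate}
\end{corollary}

As a polynomial in $\lambda$, \eqref{char} satisfies Eisenstein's criterion at the prime $\theta$, so it is irreducible in $\Q[\lambda,\theta]$. This gives (a), and Hilbert's irreducibility theorem gives (b). In case (c), \eqref{char} reduces modulo $c$ to $\theta^c-\theta+\lambda$, which is an irreducible Artin--Schreier polynomial.

For example, the three-server queue with $\lambda=\mu=\nu=1$ has no closed-form solution. With five servers and the same rates there is, in addition, no three-term recurrence with rational coefficients. More generally, Theorem \ref{th5}(b) shows that the recurrences found in \cite{PMKT1} for $c=3,4$ are the shortest possible, and that for almost all rates they have no counterpart when $c\ge5$.

\end{document}
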